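\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}

\newcommand{\RR}{{\mathbb{R}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof that Gordian split links exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coward and Hass found a two component link that is topologically split but cannot be pulled apart while its length and thickness are preserved. We give a short proof of their theorem by counting straight chords of the knotted component. The proof also raises their lower bound on the length that the unknotted component needs in order to escape, from $4\pi+6$ to $4\pi+8$.
\end{abstract}

\maketitle

\section{Introduction}

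A link tied in rope has less freedom than a link of one-dimensional curves, since rope can be neither stretched nor made thinner. Two loops of rope may therefore be caught on each other although nothing topological holds them together. A \emph{Gordian Split Link} is a pair of thick loops that can be moved to opposite sides of a plane by an isotopy, but not by one that preserves the thickness and the length of each loop. In this paper we give a short proof of the following theorem of Coward and Hass \cite{CH}.

\begin{theorem}\label{main}
There is a Gordian Split Link.
\end{theorem}

Their example is a short ring around the waist of a composite knot. They span the ring by a cone, estimate its length using $\mathrm{CAT}(0)$ geometry, and put the family of cones in general position. They then carry an arc in the cone through the isotopy, rebuilding it whenever two intersection points with the knot cancel. Later work has produced other examples. Kusner and Kusner \cite{KK} found two isotopic links that are not physically equivalent. Ayala and Hass \cite{AH} found Gordian unlinks, using the equality case of a $\mathrm{CAT}(0)$ estimate. Bauermeister \cite{B} found a four component split link that remains Gordian when its components may trade length.

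The closest argument to ours is Bauermeister's. He follows two intersection points with a cone, using the Brouwer degree and the mountain climbing theorem, and shows that the straight chord between them must become long because it has to cross one of two auxiliary components. We take from him the use of straight chords and of degree. In place of auxiliary components we use a variant of the essential secants of Kuperberg \cite{K} and of Denne, Diao and Sullivan \cite{DDS}. The main simplification is that no intersection point is followed: a single degree counts all the essential chords with both ends on the cone. Thus there is no general position argument and there are no singularities to analyze. The length estimate needs only Euclidean geometry.

We use the definitions of \cite{CH}. A $C^1$ knot or link is \emph{thick} if its \emph{normal disks}, the open unit disks perpendicular to it and centered on it, are pairwise disjoint. An \emph{isotopy} is a continuous family $I_t$, $t\in[0,1]$, of homeomorphisms of $\RR^3$ starting at the identity. It is \emph{physical} for a link if the link stays thick and each component keeps its length.

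A point at distance less than one from a thick link lies in the normal disk centered at any nearest point of the link. So the nearest point is unique, and by compactness it varies continuously, also during an isotopy through thick links. In particular the normal disks fill the open unit neighborhood of the link, and distinct components are at distance at least two.

The link $L=L_1\sqcup L_2$ of \cite{CH} is built as follows. Put $A=(1,0,0)$ and $B=(-1,0,0)$. Let $L_1$ be a simple closed curve in the plane $z=0$ that surrounds the segment $AB$ and stays at distance at least two from it. Let $L_2$ consist of an arc $\alpha$ from $A$ to $B$ together with its mirror image in that plane. We require that:
\begin{enumerate}
\item the interior of $\alpha$ lies in $z>0$, and $\alpha$ is vertical at $A$ and $B$;
\item the knot $\alpha\cup AB$ is non-trivial;
\item the link $L$ is thick.
\end{enumerate}
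This link is topologically split, since $L_1$ can be expanded in its plane to a large circle and then lifted over $L_2$.

\begin{theorem}\label{bound}
Suppose that a physical isotopy carries $L_1$ and $L_2$ to opposite sides of a plane. Then $L_1$ has length at least $4\pi+8\approx 20.566$.
\end{theorem}

The corresponding bound in \cite{CH} is $4\pi+6$. To deduce Theorem~\ref{main}, let $L_1$ consist of the points of the plane $z=0$ at distance exactly two from $AB$, so that its length is $4\pi+4$. For $\alpha$, take two strands that rise vertically from $A$ and $B$ to height two, bend gently apart, and are joined far above by a sufficiently enlarged knotted arc.

In Section~\ref{iso} we show that if $L_1$ is shorter than $4\pi+8$, then the points where $L_2$ meets a cone over $L_1$ are less than four apart. In Section~\ref{sweep} we show that a disk with this property cannot be swept off $L_2$. Section~\ref{end} combines the two statements.

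\section{A Length Inequality}\label{iso}

For cones with vertex in the convex hull of the curve, the following inequality is obtained in \cite{CH,B} from $\mathrm{CAT}(0)$ geometry; see also \cite{CKS}. We place the vertex on the curve itself, as in Syutrik's solution of Gehring's link problem \cite{E}. Three rotations, in the spirit of Sallee \cite{S}, then reduce the inequality to the planar case.

\begin{proposition}\label{length}
Let $\gamma$ be a rectifiable simple closed curve in $\RR^3$, and let $C$ be the union of the segments joining a fixed point $o\in\gamma$ to the points of $\gamma$. If $a,b\in C$ are both at distance at least two from $\gamma$, then $\gamma$ has length at least $4\pi+2|a-b|$.
\end{proposition}

\begin{proof}
Choose $p,q\in\gamma$ with $a$ on the segment $op$ and $b$ on the segment $oq$. If $o,p,q$ are collinear, keep the two outermost and replace the third by a point of $\gamma$ off their line. In either case $a$ and $b$ lie in a closed, non-degenerate triangle $\Delta$ with vertices on $\gamma$. The vertices cut $\gamma$ into three arcs, one for each side of $\Delta$.

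Fix a side, and take cylindrical coordinates $(\rho,\theta,h)$ about the line containing it, with $\Delta$ in the half-plane $\theta=\pi$. The squared distance between two points is
\[
(h-h')^2+\rho^2+\rho'^2-2\rho\rho'\cos(\theta-\theta').
\]
Hence the map $(\rho,\theta,h)\mapsto(\rho,0,h)$ does not increase lengths, and moves no point closer to $a$ or to $b$. Apply it to the arc belonging to the chosen side. The endpoints of the arc stay fixed.

Doing this for all three sides gives a closed curve $\gamma'$ in the plane of $\Delta$. It is no longer than $\gamma$, and it misses the open disks of radius two about $a$ and $b$. Each of its three arcs is homotopic rel endpoints to the corresponding side, within a half-plane that misses the interior of $\Delta$. So $\gamma'$ winds once around the interior of $\Delta$. The two disks meet this interior, so $\gamma'$ winds once around them too, and they lie in its convex hull.

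By Crofton's formula, a closed plane curve is at least as long as the perimeter of any convex subset of its convex hull. The convex hull of the two disks has perimeter $4\pi+2|a-b|$.
\end{proof}

\section{Sweepouts of Thick Knots}\label{sweep}

The next proposition contains all the topology we need. We write $D$ for the closed unit disk in $\mathbb{C}$.

\begin{proposition}\label{trapped}
Let $I_t$ be an isotopy for which every knot $K_t=I_t(L_2)$ is thick. Let $f_t:D\to\RR^3$, $t\in[0,1]$, be a homotopy such that:
\begin{enumerate}
\item $f_0$ maps the interior of $D$ diffeomorphically onto an open subset of the plane $z=0$ containing $A$ and $B$;
\item for all $t$, the curve $f_t(\partial D)$ misses $K_t$;
\item for all $t$, any two points of $f_t(D)\cap K_t$ are less than four apart.
\end{enumerate}
Then $f_1(D)$ meets $K_1$.
\end{proposition}

We use two classical results.

\smallskip
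\noindent\emph{The Loop Theorem for knots} \cite{P}, \cite[\S4B]{R}. If $J$ is a non-trivial knot with open tubular neighborhood $T$, then $\pi_1(T\setminus J)\to\pi_1(\RR^3\setminus J)$ is injective.

\smallskip
\noindent\emph{Homotopy invariance of degree} \cite[Chapters 1 and 2]{Ll}. Let $\Omega$ be a bounded open subset of $[0,1]\times\RR^n$, and let $G:\Omega\to\RR^n$ be continuous with compact zero set. Then the Brouwer degree at $0$ of $G(t,\cdot)$, on the slice of $\Omega$ at time $t$, is independent of $t$. It vanishes if the slice contains no zeros. If $G(t,\cdot)$ is $C^1$ with non-degenerate zeros, it is the sum of the signs of the Jacobian determinants at those zeros.

\begin{proof}[Proof of Proposition~\ref{trapped}]
We define essential chords, show that $AB$ is one, and then count those with both ends on the disk. Consider the open subsets
\[
N=\{(t,x):\dist(x,K_t)<1\},\qquad X=\{(t,x):x\notin K_t\},\qquad U=N\cap X
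\]
of $[0,1]\times\RR^3$, and write $N_0,X_0,U_0\subset\RR^3$ for their slices at time $0$. A path in $X$ with endpoints in $U$ is \emph{trivial} if it is homotopic, through such paths, to a path in $U$.

A \emph{short chord} is a triple $(t,a,b)$ with $a,b\in K_t$ and $|a-b|<4$. We identify it with the linear path $\sigma:[0,1]\to\{t\}\times\RR^3$ from $a$ to $b$. This path may be constant, and its interior may meet $K_t$. A \emph{middle} of $\sigma$ is a subpath $\sigma|_{[u,v]}$ that lies in $X$ and for which $\sigma|_{[0,u]}$ and $\sigma|_{[v,1]}$ lie in $N$. The endpoints of a middle lie in $U$. A short chord is \emph{essential} if it has a non-trivial middle.

The first lemma is related to two facts from \cite{DDS}, proved there with a different definition. A secant on the borderline of being essential is cut by the knot into two essential secants, and each of these is at least one rope diameter long. With our definition there is a direct proof.

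\begin{lemma}\label{clopen}
The essential chords form an open and closed subset of the space of short chords.
\end{lemma}

\begin{proof}
Call a short chord \emph{inessential} if it lies in $N$ or has a trivial middle. Lying in $N$ is an open condition. If $\sigma|_{[u,v]}$ is a middle of $\sigma$ and $\sigma'$ is close to $\sigma$, then $\sigma'|_{[u,v]}$ is a middle of $\sigma'$, and the linear homotopy between the two middles stays in $X$ with its endpoints in $U$. So being essential and being inessential are both open conditions. It remains to see that each short chord $\sigma=(t,a,b)$ satisfies exactly one of them.

If $\sigma$ lies in $N$, then any middle lies in $U$, so $\sigma$ is not essential. Otherwise let $p$ and $q$ be the first and last points of $\sigma$ outside $N$. They are at distance at least one from $K_t$, and in particular from $a$ and $b$. Hence
\[
|p-q|\le|a-b|-2<2.
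\]
Every point of the segment $pq$ is then at distance less than one from $p$ or from $q$, so $pq$ misses $K_t$. A slight extension of $pq$ is therefore a middle. Every middle contains $pq$, so any two middles overlap, and they differ only by end segments lying in $N\cap X=U$. Thus the middles of $\sigma$ are either all trivial or all non-trivial.
\end{proof}

The second lemma is where the knotting and the symmetry of $L_2$ enter. As in \cite{CH}, we combine reflection with the Loop Theorem.

\begin{lemma}\label{waist}
The short chords $(0,A,B)$ and $(0,B,A)$ are essential.
\end{lemma}

\begin{proof}
The segment $\beta$ from $\frac12A$ to $\frac12B$ is a middle of the first chord, and its reverse is a middle of the second. Suppose that $\beta$ is trivial. By appending the tracks of its endpoints, we may homotope it into $U$ rel endpoints.

We first move this homotopy to the half-space $H=\{z\ge0\}$ at time $0$. Continue it by pushing each point $(t,x)$ of the final path straight toward its nearest point on $K_t$, stopping just short of $K_t$. The endpoints of the path stay in $U_0$. Now apply the retraction $X\to X_0$ given by $(t,x)\mapsto I_t^{-1}(x)$. By uniform continuity, it takes the final path into $U_0$ provided we pushed far enough. Then apply the fold $(x,y,z)\mapsto(x,y,|z|)$, which fixes $\beta$ and preserves distance to $L_2$. Appending the tracks of the endpoints once more, we find that $\beta$ is homotopic rel endpoints in $H\setminus\alpha$ to a path $\beta'$ in $U_0\cap H$.

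Let $\eta$ be the unit semicircle from $B$ to $A$ in the half-plane $y=0$, $z\le0$. The knot $J=\alpha\cup\eta$ is isotopic to $\alpha\cup AB$, and so is non-trivial. A normal disk at an interior point of $\alpha$ misses the plane $z=0$, since otherwise it would meet its mirror image. Hence $N_0\cap H$ is the union of the normal disks along $\alpha$. The normal disks at interior points of $\eta$ are disjoint and lie below $H$. Together these disks form a tubular neighborhood $T$ of $J$.

Consider the loop in $T\setminus J$ consisting of $\beta'$ followed by the semicircle $\frac12\eta$. It projects along the normal disks to a path in $\alpha$ from $A$ to $B$ followed by $\eta$. This generates $\pi_1(J)$, so the loop is not null-homotopic in $T\setminus J$. In $\RR^3\setminus J$, however, the loop is homotopic to $\beta$ followed by $\frac12\eta$, which bounds a flat half-disk missing $J$. This contradicts the Loop Theorem.
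\end{proof}

We now count. Let $k:S^1\to L_2$ be a regular $C^1$ parametrization and put $k_t=I_t\circ k$. Regard $V=D\times S^1$ as a smooth solid torus in $\RR^3$, and define
\[
g_t:V\to\RR^3,\qquad g_t(w,s)=f_t(w)-k_t(s).
\]
The zeros of $g_t$ record the intersections of the disk with $K_t$. Ordered pairs of simultaneous intersections are recorded by the compact zero set $Z$ of
\[
G:[0,1]\times V\times V\to\RR^6,\qquad G(t,v,v')=\bigl(g_t(v),g_t(v')\bigr).
\]
A point $(t,v,v')$, with $v=(w,s)$ and $v'=(w',s')$, determines the triple $(t,k_t(s),k_t(s'))$. Let $\Omega$ be the set of points of $[0,1]\times\inte V\times\inte V$ whose triple is an essential short chord. By Lemma~\ref{clopen}, $\Omega$ is open in $[0,1]\times\RR^6$. By (2) and (3), every point of $Z$ lies in $[0,1]\times\inte V\times\inte V$ and determines a short chord. So Lemma~\ref{clopen} also shows that $Z\cap\Omega$ is closed in $Z$, and hence compact. The degree of $G(t,\cdot)$ on the slice of $\Omega$ is therefore independent of $t$.

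The knot $L_2$ meets the plane $z=0$ only at $A$ and $B$, and does so transversely. By (1), $g_0$ has exactly two zeros $v_A$ and $v_B$, both non-degenerate. Let $\varepsilon_A,\varepsilon_B\in\{\pm1\}$ be their signs. The pairs $(v_A,v_A)$ and $(v_B,v_B)$ give constant chords, which are not essential. The pairs $(v_A,v_B)$ and $(v_B,v_A)$ give essential chords, by Lemma~\ref{waist}. The derivative of $G(0,\cdot)$ is block diagonal, so each of these last two zeros has sign $\varepsilon_A\varepsilon_B$. The degree is thus $2\varepsilon_A\varepsilon_B\ne0$. Hence $G(1,\cdot)$ has a zero, and $f_1(D)$ meets $K_1$.
\end{proof}

\section{Proof of Theorem~\ref{bound}}\label{end}

\begin{proof}[Proof of Theorem~\ref{bound}]
Suppose that $L_1$ has length less than $4\pi+8$, and let $I_t$ be any physical isotopy of $L$. We show that $I_1(L_2)$ meets the convex hull of $I_1(L_1)$, so that no plane separates them.

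Let $\varphi$ be a homeomorphism from $D$ onto the closed planar region bounded by $L_1$ that is a diffeomorphism on the interior, for instance a Riemann map. Then $\gamma_t=I_t\circ\varphi|_{\partial D}$ parametrizes $I_t(L_1)$. Span this curve by the cone
\[
c_t(\rho w)=(1-\rho)\,\gamma_t(1)+\rho\,\gamma_t(w),\qquad 0\le\rho\le1,\quad w\in\partial D.
\]
If $a$ and $b$ are points of $c_t(D)\cap I_t(L_2)$, then by thickness they are at distance at least two from $I_t(L_1)$. Proposition~\ref{length} gives $4\pi+2|a-b|<4\pi+8$, that is, $|a-b|<4$.

Now form a homotopy of disks in two stages. First hold the link still and deform $\varphi$ linearly to $c_0$. These disks have boundary $L_1$ and lie in the plane $z=0$, so they can meet $L_2$ only at $A$ and $B$, which are two apart. Then run the isotopy $I_t$ together with the cones $c_t$. After reparametrizing time, the hypotheses of Proposition~\ref{trapped} hold. Hence $I_1(L_2)$ meets $c_1(D)$, which lies in the convex hull of $I_1(L_1)$.
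\end{proof}

\noindent{\bf Remark.} The length of $L_2$ played no role. The proof shows that $L$ cannot be split by any isotopy during which $L_2$ stays thick, the components stay at distance at least two, and the length of $L_1$ stays below $4\pi+8$. We do not claim that this constant is optimal.

\end{document}
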